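\documentclass[a4paper,10pt]{amsart}

\usepackage[left=1.33in,right=1.33in,top=1.1in,bottom=1.1in,includehead,includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\OT}{OT}
\DeclareMathOperator{\Cyc}{Cyc}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Ramsey numbers and neighborly polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite set of points in $\RR^d$ is \emph{$m$-neighborly} if any $m$ or fewer of its points are the vertices of a face of its convex hull.
For $d \geq 2m$, let $\ES_{d,m}(n)$ be the least $N$ such that any $N$ points in general position in $\RR^d$ include an $m$-neighborly set of size $n$.
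The case $m=1$ is the Erd\H{o}s--Szekeres problem on points in convex position.

Let $\tow_1(x)=x$ and $\tow_{h+1}(x)=2^{\tow_h(x)}$.
Known results imply $2^{\Omega(n^{1/(d-1)})} \leq \ES_{d,m}(n) \leq \tow_{2m}(O(n))$, which leaves a gap of $2m-2$ exponentiations.

We show that $\ES_{d,m}(n)=\tow_{2m}(n^{\Theta(1)})$ for all $m \geq 1$ and $d \geq 2m$.
Thus every additional degree of neighborliness costs exactly two exponentiations, however large the dimension is.
The lower bound is obtained by controlling sign changes under an iterated signed first-difference map, which resembles the one in Balko's work on monotone colorings.

We also improve the upper bound to $\tow_{2m}(o(n))$ for $d>2m$, and we derive a tower-type lower bound on the number of points that force a cyclic polytope in odd dimension.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $d$ and $m$ be positive integers.
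A finite set of points in $\RR^d$ is in \emph{general position} if any $d+1$ or fewer of its points are affinely independent.
A finite set $X \subset \RR^d$ is \emph{$m$-neighborly} if, for every $A \subseteq X$ with $|A| \leq m$, some affine function vanishes on $A$ and is positive on $X \setminus A$.
So $X$ is $1$-neighborly if it is in \emph{convex position}, and it is $2$-neighborly if, in addition, any two of its points span an edge of its convex hull.
By Radon's theorem, no set of $d+2$ points is $m$-neighborly for $m>d/2$.
The $\lfloor d/2 \rfloor$-neighborly sets are called \emph{neighborly}.
The best known examples are the vertex sets of \emph{cyclic polytopes}, the convex hulls of finite subsets of the \emph{moment curve} $\{(t,t^2,\dots,t^d) \colon t \in \RR\}$.

For $d \geq 2m$, we write $\ES_{d,m}(n)$ for the least $N$ such that every set of $N$ points in general position in $\RR^d$ has an $m$-neighborly subset of size $n$.
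We abbreviate $\ES_{d,1}(n)$ by $\ES_d(n)$.
Throughout, $d$ and $m$ are fixed and $n$ tends to infinity.
The \emph{tower function of height $h$} is given by $\tow_1(x)=x$ and $\tow_{h+1}(x)=2^{\tow_h(x)}$.

The study of these numbers begins with Erd\H{o}s and Szekeres~\cite{erdSze35}, who proved that $\ES_2(n)$ is finite.
Their later construction~\cite{erdSze61} and a theorem of Suk~\cite{suk17} give $\ES_2(n)=2^{n+o(n)}$.
For $d \geq 3$, K\'{a}rolyi and Valtr~\cite{karVal03} proved $\ES_d(n) \geq 2^{\Omega(n^{1/(d-1)})}$, which F\"{u}redi conjectured to be tight, and Pohoata and Zakharov~\cite{pohZak22} proved $\ES_d(n) \leq 2^{o(n)}$.
In particular, $\ES_d(n)$ is a tower of height $2$ in a power of $n$ in every dimension.

That $\ES_{d,m}(n)$ is finite for $m \geq 2$ is also classical.
It is recorded in Gr\"{u}nbaum's book~\cite[Section~7.3]{grunbaum} that every large set in general position contains the vertex set of a cyclic polytope with $n$ vertices.
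The usual proof applies Ramsey's theorem to find an \emph{order-type homogeneous} sequence, one in which all $(d+1)$-term subsequences have the same orientation.
Let $\OT_d(n)$ be the least $N$ such that every sequence of $N$ points in general position in $\RR^d$ has such a subsequence of length $n$.
Suk~\cite{suk14} showed $\OT_d(n) \leq \tow_d(O(n))$.
A set is $m$-neighborly whenever an injective projection of it is, so projecting generically to $\RR^{2m}$ yields
\begin{equation}
\label{eq-known}
2^{\Omega(n^{1/(d-1)})} \leq \ES_d(n) \leq \ES_{d,m}(n) \leq \OT_{2m}(n) \leq \tow_{2m}(O(n)).
\end{equation}

The growth of $\OT_d(n)$ is well understood.
Eli\'{a}\v{s}, Matou\v{s}ek, Rold\'{a}n-Pensado, and Safernov\'{a}~\cite{emrs14} and B\'{a}r\'{a}ny, Matou\v{s}ek, and P\'{o}r~\cite{barMatPor16} together established $\OT_d(n) \geq \tow_d(\Omega(n))$.
However, this excludes only one order type, whereas neighborly sets have a great many order types already for $d=2m$.
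For $d>2m$ there is still more freedom, and the result of Pohoata and Zakharov shows that a single extra dimension can be exploited.
To our knowledge, no lower bound better than the one in~\eqref{eq-known} has been available for any $m \geq 2$.
This leaves the following quantitative form of the statement in Gr\"{u}nbaum's book, which we have seen posed explicitly only for $m=1$.

\begin{problem}
\label{prob-neighborly}
How many points in $\RR^d$ force an $m$-neighborly polytope with $n$ vertices?
In particular, what is the tower height of $\ES_{d,m}(n)$?
\end{problem}

We determine this height for all $d$ and $m$: it equals $2m$.
Our starting point is a construction of Balko~\cite{balko19}, who obtained tower-type lower bounds for \emph{monotone colorings}.
He iterates a signed first-difference map and shows that the iteration keeps the number and the positions of certain sign changes under control.
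As we explain next, neighborliness is a condition on signs of the same kind.

\subsection{Sign patterns}
\label{subsec:patterns}

We write $[n]=\{1,\dots,n\}$ and, for $p \in \RR^d$, we put $\hat p=(1,p) \in \RR^{d+1}$.
An \emph{affine dependence} of points $p_1,\dots,p_t$ is a relation $\sum_i \mu_i \hat p_i=0$.
A sequence of $d+2$ points in general position in $\RR^d$ has a nonzero affine dependence that is unique up to scaling, and none of its coefficients is zero.
The sequence of the signs of these coefficients is the \emph{pattern} of $(p_1,\dots,p_{d+2})$.
We identify a pattern with its negative.
By Cramer's rule, its $i$th entry is $(-1)^i$ times the orientation of the sequence that remains after deleting $p_i$.
For example, points listed along the moment curve have the alternating pattern.
We will use the following standard criterion.

\begin{lemma}
\label{lem-radon}
Let $d \geq 2m$.
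A set $X$ in general position in $\RR^d$ is $m$-neighborly if and only if the pattern of any $d+2$ of its points has at least $m+1$ entries of each sign.
\end{lemma}
\begin{proof}
Let $A \subseteq X$ with $|A| \leq m$.
The set $A$ is affinely independent.
Hence, by Farkas' lemma, the affine function required for $A$ fails to exist if and only if some nonzero affine dependence of $X$ has all its negative coefficients in $A$.
Choose such a dependence with minimal support.
If the support had more than $d+2$ points, we could add a suitable multiple of a dependence with smaller support and annihilate a coefficient without reversing any sign.
So the support has exactly $d+2$ points, and the lemma follows.
\end{proof}

\section{Our results}
\label{sec:results}

Our main result shows that the height of the tower in~\eqref{eq-known} cannot be lowered in any dimension.

\begin{theorem}
\label{thm-lower}
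Let $m \geq 1$ and $d \geq 2m$ be integers and let $c=2^{-3m^2d}$.
For all sufficiently large $n$,
\[\ES_{d,m}(n) > \tow_{2m}(n^c).\]
\end{theorem}

Together with~\eqref{eq-known}, this gives $\ES_{d,m}(n)=\tow_{2m}(n^{\Theta(1)})$ and settles the question about the height in Problem~\ref{prob-neighborly}.
For instance, in every fixed dimension $d \geq 4$, the number of points needed to force a polytope whose graph is $K_n$ is triply exponential in a power of $n$.

Additional dimensions do help at the top of the tower.
Our second result bounds $\ES_{d,m}(n)$ in terms of the ordinary Erd\H{o}s--Szekeres numbers.

\begin{theorem}
\label{thm-upper}
For integers $m \geq 1$ and $d \geq 2m$, we have
\[\ES_{d,m}(n) \leq \tow_{2m-1}\left(\ES_{d-2m+2}(n)^{1+o(1)}\right).\]
In particular, $\ES_{2m,m}(n) \leq \tow_{2m}(n+o(n))$, and $\ES_{d,m}(n) \leq \tow_{2m}(o(n))$ for $d>2m$.
\end{theorem}

The last two bounds follow from the first one by~\cite{suk17} and~\cite{pohZak22}, respectively.
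We do not determine the exponent of $n$ at the top of the tower, and we have not tried to optimize $c$.
This exponent is unknown even for $m=1$ and $d \geq 3$.
By Theorem~\ref{thm-upper}, F\"{u}redi's conjecture would imply that it is at most $1/(d-2m+1)$.

We now discuss two related Ramsey functions.

\subsection{Cyclic polytopes}
\label{subsec-cyclic}

Let $\Cyc_d(n)$ be the least $N$ such that any $N$ points in general position in $\RR^d$ include the vertex set of a polytope combinatorially equivalent to the cyclic $d$-polytope with $n$ vertices.
This is the function that appears in Gr\"{u}nbaum's book.
Since $\ES_{d,\lfloor d/2 \rfloor}(n) \leq \Cyc_d(n) \leq \OT_d(n)$, Theorem~\ref{thm-lower} has the following consequence.

\begin{corollary}
\label{cor-cyclic}
For every $d \geq 2$, we have $\Cyc_d(n) \geq \tow_{2\lfloor d/2 \rfloor}(n^{\Omega(1)})$.
\end{corollary}

For even $d$, the vertices of a cyclic polytope are order-type homogeneous in a suitable order, so this case also follows from~\cite{barMatPor16,emrs14}.
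For odd $d$, the face lattice does not determine the order type, and the known bounds on $\OT_d(n)$ do not apply directly.
Corollary~\ref{cor-cyclic} shows that the height of $\Cyc_d(n)$ is then at least $d-1$, while it is at most $d$ by~\cite{suk14}.
We do not know whether it is $d-1$ or $d$, even for $d=3$.

\subsection{Monotone colorings}
\label{subsec-monotone}

For a set $S$ of $r+1$ integers, let $S^{(i)}$ be obtained from $S$ by removing its $i$th smallest element.
A coloring $\chi$ of the $r$-element subsets of $[N]$ by $-$ and $+$ is \emph{$r$-monotone} if the sequence
\begin{equation}
\label{eq-deletions}
\left(\chi(S^{(r+1)}),\dots,\chi(S^{(1)})\right)
\end{equation}
changes sign at most once for every $(r+1)$-element set $S \subseteq [N]$.
These colorings are the orientation functions of a class of oriented matroids of rank $r$~\cite{felWei01,zieg93}.
Their Ramsey numbers were recently linked to another question on convex position in higher dimensions by Chen and Pohoata~\cite{chenPoh26}.

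Let $r=2m+1$.
In accordance with Lemma~\ref{lem-radon}, we call $Y \subseteq [N]$ \emph{neighborly} in $\chi$ if, for every $(r+1)$-element set $S \subseteq Y$, exactly half of the signs $(-1)^i\chi(S^{(i)})$ are positive.
In this abstract setting we can determine the top of the tower up to a constant factor.

\begin{theorem}
\label{thm-monotone}
Let $m \geq 1$.
The least $N$ such that every $(2m+1)$-monotone coloring on $[N]$ has a neighborly set of size $n$ is $\tow_{2m}(\Theta(n))$.
Moreover, it exceeds $\tow_{2m-1}(2)$ already for $n=2m+11$.
\end{theorem}

Theorem~\ref{thm-monotone} is a short consequence of a parity statement in~\cite{balko19}, and it is what suggested Theorem~\ref{thm-lower}.
It does not imply Theorem~\ref{thm-lower}, since the colorings from~\cite{balko19} are not known to be realizable by points, and since it concerns only the case $d=2m$.
It would be interesting to decide whether $\ES_{2m,m}(n) \geq \tow_{2m}(\Omega(n))$.

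\section{Proof of Theorem~\ref{thm-lower}}
\label{sec:lower}

We first outline the argument.
From a sequence $P$ of $M$ points in $\RR^e$ we form a sequence $P^{\uparrow}$ of $2^M$ points in $\RR^{e+1}$, indexed by binary strings.
The direction between two points of $P^{\uparrow}$ is essentially given by the signed first difference of their strings.
We apply this operation $2m-1$ times, starting on a moment curve.
The key invariant is that every affine function changes sign only boundedly many times along each of the resulting sequences.
It forces every subset of $P^{\uparrow}$ in convex position to contain a polynomially large \emph{comb}, whose patterns are determined by a subsequence of $P$.
Passing to this subsequence costs half a degree of neighborliness.
After $2m-2$ such steps we reach a sequence of $2^M$ points, where a direct argument gives a bound polynomial in~$M$.

We now give the details.
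Let $e \geq 1$ and let $P=(p_1,\dots,p_M)$ be a sequence in general position in $\RR^e$.
We order the strings in $\{0,1\}^M$ lexicographically.
For distinct strings $\alpha$ and $\beta$, let $\delta(\alpha,\beta)$ be the least $k$ with $\alpha_k \neq \beta_k$.
Their \emph{signed first difference} is the vector
\[\gamma(\alpha,\beta)=(\beta_k-\alpha_k)\,\hat p_k \in \RR^{e+1}, \qquad \text{where } k=\delta(\alpha,\beta).\]
Thus $\gamma(\alpha,\beta)=\hat p_{\delta(\alpha,\beta)}$ for $\alpha<\beta$, and $\gamma(\beta,\alpha)=-\gamma(\alpha,\beta)$.

For every $\eps \in (0,1)$, we fix points $q_\alpha=q_\alpha(\eps) \in \RR^{e+1}$, $\alpha \in \{0,1\}^M$, that are in general position and satisfy
\[\Big\| q_\alpha-\sum_{k=1}^M \alpha_k \eps^k \hat p_k \Big\| \leq \eps^{M+1}.\]
For all distinct $\alpha$ and $\beta$, we then have
\begin{equation}
\label{eq-limit}
\lim_{\eps \to 0}\eps^{-\delta(\alpha,\beta)}(q_\beta-q_\alpha)=\gamma(\alpha,\beta).
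\end{equation}

\begin{lemma}
\label{lem-limit}
The following statements hold for all sufficiently small $\eps$.
\begin{enumerate}[label=(\roman*)]
\item\label{item-cone}
Let $E$ be a set of ordered pairs of distinct strings.
If some nonzero linear function on $\RR^{e+1}$ is nonnegative on all the vectors $q_\beta-q_\alpha$ with $(\alpha,\beta) \in E$, then some nonzero linear function is nonnegative on all the vectors $\gamma(\alpha,\beta)$ with $(\alpha,\beta) \in E$.
\item\label{item-pattern}
Let $\alpha^0<\dots<\alpha^{e+2}$ be strings such that the numbers $\delta_i=\delta(\alpha^{i-1},\alpha^i)$, $i \in [e+2]$, are pairwise distinct, and put $\delta_0=\delta_{e+3}=0$.
Let $(\sigma_1,\dots,\sigma_{e+2})$ be the pattern of $(p_{\delta_1},\dots,p_{\delta_{e+2}})$.
Then the pattern of $(q_{\alpha^0},\dots,q_{\alpha^{e+2}})$ is $(\tau_0,\dots,\tau_{e+2})$, where
\[\tau_i=\begin{cases}\sigma_i & \text{if } \delta_i>\delta_{i+1},\\ -\sigma_{i+1} & \text{if } \delta_i<\delta_{i+1}.\end{cases}\]
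\end{enumerate}
\end{lemma}
\begin{proof}
There are only finitely many sets $E$ and sequences of strings, so we may treat each of them separately.
For part~\ref{item-cone}, suppose that the hypothesis holds for a sequence of values of $\eps$ tending to $0$.
Scale the corresponding linear functions to have norm $1$ and pass to a convergent subsequence.
By~\eqref{eq-limit}, the limit has the required property.

For part~\ref{item-pattern}, put $u_i=\eps^{-\delta_i}(q_{\alpha^i}-q_{\alpha^{i-1}})$.
Then $u_i \to \hat p_{\delta_i}$, and any $e+1$ of these limits are linearly independent.
By Cramer's rule, there are numbers $\mu_i=\mu_i(\eps)$ with $\sum_{i=1}^{e+2}\mu_iu_i=0$ such that $\mu_i$ tends to a nonzero limit of sign $\sigma_i$.
Expanding the sum gives an affine dependence in which $q_{\alpha^i}$ has the coefficient
\[\mu_i\eps^{-\delta_i}-\mu_{i+1}\eps^{-\delta_{i+1}},\]
where $\mu_0=\mu_{e+3}=0$.
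For small $\eps$, the term with the larger of $\delta_i$ and $\delta_{i+1}$ determines the sign.
\end{proof}

We fix an $\eps$ as in Lemma~\ref{lem-limit} and let $P^{\uparrow}$ be the sequence of the points $q_\alpha$ in the lexicographic order of their indices.
We identify a set $S$ of strings with the corresponding subsequence of $P^{\uparrow}$.

For an integer $s \geq 2$, we say that $P$ is \emph{$s$-tame} if there is no nonzero affine function $f$ with
\[(-1)^jf(p_{k_j}) \geq 0 \quad \text{for all } j \in [s]\]
for some indices $k_1<\dots<k_s$.
Replacing $f$ by $-f$ shows that the initial sign does not matter.
Note that the affine functions on $\RR^e$ are exactly the maps $p \mapsto g(\hat p)$ with $g$ linear.
The next lemma shows that a bound on the number of sign changes survives the passage to $P^{\uparrow}$.

\begin{lemma}
\label{lem-tame}
If $P$ is an $s$-tame sequence in general position in $\RR^e$, then $P^{\uparrow}$ is $2^{e+2}s$-tame.
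\end{lemma}
\begin{proof}
Let $\alpha^1<\dots<\alpha^t$ be strings with $t \geq 2$, and let $f$ be a nonzero affine function with $(-1)^jf(q_{\alpha^j}) \geq 0$ for all $j \in [t]$.
We show that $t<2^{e+2}s$.
The function $f$ is not constant, and its linear part is nonnegative on $q_{\alpha^j}-q_{\alpha^i}$ whenever $i$ is odd and $j$ is even.
By Lemma~\ref{lem-limit}\ref{item-cone} and the antisymmetry of $\gamma$, there is a nonzero linear function $g$ such that
\begin{equation}
\label{eq-parity}
(-1)^jg\big(\hat p_{\delta(\alpha^i,\alpha^j)}\big) \geq 0 \qquad \text{whenever } i<j \text{ and } j-i \text{ is odd}.
\end{equation}
Let $Z=\{k \in [M] \colon g(\hat p_k)=0\}$.
General position gives $|Z| \leq e$.

For an interval $I \subseteq [t]$ with $|I| \geq 2$, the \emph{level} of $I$ is the first coordinate $k$ on which the strings $\alpha^i$, $i \in I$, do not all agree.
This coordinate splits $I$ into a nonempty left interval $I^-$ and a nonempty right interval $I^+$.
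Each of these is a singleton or has level greater than $k$.
If $|I^-|,|I^+| \geq 2$, then $k \in Z$.
Indeed, for $j=\max I^-$, applying~\eqref{eq-parity} to the pairs $(j,j+1)$ and $(j-1,j+2)$ shows that $g(\hat p_k)$ is both nonnegative and nonpositive.

Let $z(I)$ be the number of elements of $Z$ that are at least the level of $I$, and let $z(I)=0$ if $I$ is a singleton.
We prove by induction on $|I|$ that
\begin{equation}
\label{eq-interval}
|I| \leq 2^{z(I)+2}s-2s.
\end{equation}
Start with $J=I$.
As long as $|J| \geq 2$ and one of $J^-$ and $J^+$ is a singleton, remove one such singleton from $J$.
The level of $J$ increases strictly during this process.
The indices removed on the left are consecutive, and an index $j$ is removed on the left at level $\delta(\alpha^j,\alpha^{j+1})$.
So, by~\eqref{eq-parity}, the signs of $g(\hat p_k)$ alternate weakly along the increasing sequence of these levels $k$.
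Since $P$ is $s$-tame, at most $s-1$ indices are removed on the left.
Likewise, an index $j$ is removed on the right at level $\delta(\alpha^{j-1},\alpha^j)$, and at most $s-1$ indices are removed there.

If the final interval $J$ is a singleton, then $|I| \leq 2s-1$ and~\eqref{eq-interval} holds.
Otherwise the level of $J$ lies in $Z$, so $z(J^-),z(J^+) \leq z(I)-1$.
The induction hypothesis then gives
\[|I| \leq 2s+2\big(2^{z(I)+1}s-2s\big)=2^{z(I)+2}s-2s.\]
This proves~\eqref{eq-interval}.
Taking $I=[t]$ and using $z(I) \leq e$ completes the proof.
\end{proof}

For a set $S$ of strings and $\alpha \in S$, let $B(\alpha)=\{\delta(\alpha,\beta) \colon \beta \in S \setminus \{\alpha\}\}$.
A \emph{comb} in $S$ is a pair $(\alpha,K)$, where $\alpha \in S$ and $K$ is a subset of $B(\alpha)$ such that the digits $\alpha_k$, $k \in K$, are all equal.
The \emph{size} of the comb is $|K|$.

\begin{lemma}
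\label{lem-comb}
Let $P$ be $s$-tame and let $S$ be a subsequence of $P^{\uparrow}$ in convex position.
If every comb in $S$ has size at most $L$, then $|S| \leq 2(L+1)^{s-1}$.
\end{lemma}
\begin{proof}
We may assume $|S| \geq 2$.
For $\alpha \in S$, let $w(\alpha)$ be the binary word formed by the digits $\alpha_k$, $k \in B(\alpha)$, in the order of increasing $k$.
These words are pairwise distinct.
Indeed, if $k=\delta(\alpha,\beta)$, then $B(\alpha)$ and $B(\beta)$ both contain $k$ and have the same elements below $k$, while $\alpha_k \neq \beta_k$.

Fix $\alpha \in S$.
By convex position, some nonzero linear function is nonnegative on all $q_\beta-q_\alpha$ with $\beta \in S$.
Lemma~\ref{lem-limit}\ref{item-cone} provides a nonzero linear function $g$ with $g(\gamma(\alpha,\beta)) \geq 0$ for all $\beta \in S \setminus \{\alpha\}$.
In other words,
\[(-1)^{\alpha_k}g(\hat p_k) \geq 0 \qquad \text{for all } k \in B(\alpha).\]
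Since $P$ is $s$-tame, the word $w(\alpha)$ consists of at most $s-1$ maximal runs of equal digits.
Each run yields a comb and so has length at most $L$.
A word is determined by its first digit and the lengths of its runs, so there are at most $2(L+1)^{s-1}$ possibilities for $w(\alpha)$.
\end{proof}

To follow neighborliness through the construction, we need a notion that decreases in half-steps.
Let $\lambda,\rho \in \{0,1\}$ and $j \geq 1$.
A sequence in general position in $\RR^D$ has \emph{type $(\lambda,\rho,j)$} if the pattern of each of its $(D+2)$-term subsequences still has at least $j$ entries of each sign after its first $\lambda$ and its last $\rho$ entries are deleted.
The sequence is \emph{$h$-balanced} if it has some type $(\lambda,\rho,j)$ with
\[2j+\lambda+\rho=h+2.\]
Subsequences and reversals of $h$-balanced sequences are $h$-balanced.
By Lemma~\ref{lem-radon}, an $m$-neighborly sequence has type $(0,0,m+1)$ and is therefore $2m$-balanced.
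If $h \geq 3$, then necessarily $j \geq 2$, so an $h$-balanced sequence in $\RR^D$ with $D \geq 2$ is in convex position.

\begin{lemma}
\label{lem-descent}
Let $h \geq 3$, let $S$ be an $h$-balanced subsequence of $P^{\uparrow}$, and let $(\alpha,K)$ be a comb in $S$.
Then the subsequence $(p_k)_{k \in K}$ of $P$ is $(h-1)$-balanced.
\end{lemma}
\begin{proof}
For every $k \in K$, choose $\beta^k \in S$ with $\delta(\alpha,\beta^k)=k$.
Let $T$ be the sequence that lists the points $q_{\beta^k}$ by increasing $k$ and ends with $q_\alpha$.
If $\alpha$ equals $1$ on $K$, then $T$ is a subsequence of $S$, and if $\alpha$ equals $0$ on $K$, then $T$ is a subsequence of the reversal of $S$.
In both cases, $T$ has some type $(\lambda,\rho,j)$ with $2j+\lambda+\rho=h+2$.

Let $k_1<\dots<k_{e+2}$ be elements of $K$ and let $(\sigma_1,\dots,\sigma_{e+2})$ be the pattern of $(p_{k_1},\dots,p_{k_{e+2}})$.
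The values of $\delta$ on consecutive members of $\beta^{k_1},\dots,\beta^{k_{e+2}},\alpha$ are $k_1,\dots,k_{e+2}$.
We apply Lemma~\ref{lem-limit}\ref{item-pattern} to these strings, in the reverse order if $\alpha$ equals $0$ on $K$.
In both cases, the corresponding subsequence of $T$ has the pattern
\[(\sigma_1,\dots,\sigma_{e+2},-\sigma_{e+2}).\]
If $\rho=1$, it follows that $(p_k)_{k \in K}$ has type $(\lambda,0,j)$.
If $\rho=0$, then the last two entries contribute one sign of each kind, and $(p_k)_{k \in K}$ has type $(\lambda,1,j-1)$.
Either way, it is $(h-1)$-balanced.
\end{proof}

It remains to treat the first step of the construction.
A $2$-balanced sequence has type $(0,0,2)$ or $(1,1,1)$, and the latter does not imply convex position.
For this type we use the order-shattering argument of Anstee, R\'{o}nyai, and Sali~\cite{ars02}.

\begin{lemma}
\label{lem-base}
Let $P=(p_1,\dots,p_M)$, where $p_k=(k,k^2,\dots,k^e)$.
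Then $P$ is $(e+2)$-tame, and every $2$-balanced subsequence $S$ of $P^{\uparrow}$ satisfies $|S| \leq 2(M+1)^{e+1}$.
\end{lemma}
\begin{proof}
Suppose that the signs of an affine function $f$ alternate weakly on $e+2$ terms of~$P$.
The pattern of these terms alternates, so applying $f$ to their affine dependence gives a vanishing sum whose summands are all nonnegative or all nonpositive.
Thus $f$ vanishes on all $e+2$ points, and $f=0$.
So $P$ is $(e+2)$-tame.

If $S$ has type $(0,0,2)$, then it is in convex position, and the bound follows from Lemma~\ref{lem-comb} with $L=M$.
Assume now that $S$ has type $(1,1,1)$.

We define recursively when a set $U$ of strings \emph{branches along} a set $K \subseteq [M]$.
For $K=\emptyset$, this means that $U \neq \emptyset$.
For $K \neq \emptyset$, it means that there are $U_0,U_1 \subseteq U$, both branching along $K \setminus \{\min K\}$, such that $\alpha<\beta$ and $\delta(\alpha,\beta)=\min K$ for all $\alpha \in U_0$ and $\beta \in U_1$.
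We need two properties.
\begin{enumerate}[label=(\alph*)]
\item\label{item-count} The set $U$ branches along at least $|U|$ different sets.
\item\label{item-chains} If $U$ branches along $K$ and $J \subseteq K$, then $U$ contains an increasing sequence of $|J|+1$ strings whose consecutive values of $\delta$ list $J$ in increasing order, and another one whose consecutive values list $J$ in decreasing order.
\end{enumerate}

We prove~\ref{item-count} by induction on $|U|$, the case $|U| \leq 1$ being clear.
Split $U$ into $U_0$ and $U_1$ according to the first coordinate $k$ on which its members do not all agree.
If $U_0$ or $U_1$ branches along $K$, then all elements of $K$ exceed $k$ and $U$ branches along $K$.
If both do, then $U$ also branches along $K \cup \{k\}$.
This gives at least $|U_0|+|U_1|$ sets.
We prove~\ref{item-chains} by induction on $|K|$, the case $K=\emptyset$ being clear.
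If $\min K \notin J$, we take both sequences inside $U_0$.
Otherwise, we put a string of $U_0$ in front of the first sequence for $J \setminus \{\min K\}$ in $U_1$, and we append a string of $U_1$ to the second sequence for $J \setminus \{\min K\}$ in $U_0$.

Suppose that $|S|>(M+1)^{e+1} \geq \sum_{i=0}^{e+1}\binom{M}{i}$.
By~\ref{item-count}, $S$ branches along a set $K$ with $|K| \geq e+2$.
Let $k_0<k_1<\dots<k_{e+1}$ be the smallest elements of $K$, and let $S_0,S_1 \subseteq S$ be as in the definition of branching.
By~\ref{item-chains}, we can choose a sequence in $S_0$ whose values of $\delta$ are the $k_i$ with $i$ odd, in decreasing order, and a sequence in $S_1$ whose values of $\delta$ are the $k_i$ with $i \geq 2$ even, in increasing order.
Their concatenation is an increasing sequence of $e+3$ strings, and the value of $\delta$ at the junction is $k_0$.

In the pattern of $p_{k_0},\dots,p_{k_{e+1}}$, the point $p_{k_i}$ has the sign $(-1)^i$.
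We apply Lemma~\ref{lem-limit}\ref{item-pattern}.
For each chosen string of $S_0$ other than the first, the larger adjacent value of $\delta$ is on its left and has an odd index, so this string gets the sign $-$.
For each chosen string of $S_1$ other than the last, the larger adjacent value is on its right and has an even index, so this string also gets the sign $-$.
Hence all entries of the pattern except for the first and the last are equal.
This contradicts the assumption that $S$ has type $(1,1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Let $M \geq 2$ and $e=d-2m+1$.
Let $P_1$ be the sequence from Lemma~\ref{lem-base} and put $P_{h+1}=P_h^{\uparrow}$ for $1 \leq h \leq 2m-1$.
Then $P_h$ consists of $\tow_h(M)$ points in general position in $\RR^{e+h-1}$.
In particular, $P_{2m}$ lies in $\RR^d$.

By Lemmas~\ref{lem-tame} and~\ref{lem-base}, the sequence $P_h$ is $s_h$-tame, where $s_1=e+2$ and $s_{h+1}=2^{e+h+1}s_h$.
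Since $e+h+1 \leq d+1$ for $h \leq 2m-1$, we have $s_h \leq 2^{(d+1)h}$.
Define $L_1=M$ and $L_{h+1}=(L_h+1)^{s_h}-1$.
As $L_h \geq 2$, we have $2(L_h+1)^{s_h-1} \leq L_{h+1}$.

We claim that, for $2 \leq h \leq 2m$, every $h$-balanced subsequence $S$ of $P_h$ has at most $L_h$ terms.
For $h=2$, this follows from Lemma~\ref{lem-base}.
For $h \geq 3$, the sequence $S$ is in convex position.
By Lemma~\ref{lem-descent} and the induction hypothesis, all combs in $S$ have size at most $L_{h-1}$.
Lemma~\ref{lem-comb} now gives $|S| \leq 2(L_{h-1}+1)^{s_{h-1}-1} \leq L_h$.

An $m$-neighborly subset of $P_{2m}$ is $2m$-balanced.
It therefore has fewer than $L_{2m}+1=(M+1)^C$ points, where
\[C=s_1 \cdots s_{2m-1} \leq 2^{(d+1)m(2m-1)}<2^{3m^2d}=1/c.\]
If $M=\lceil n^c \rceil$ and $n$ is large, then $(M+1)^C \leq n$.
Thus $\ES_{d,m}(n)>|P_{2m}| \geq \tow_{2m}(n^c)$.
\end{proof}

\paragraph{Comparison with earlier constructions}
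The operation $P \mapsto P^{\uparrow}$ is due to Eli\'{a}\v{s}, Matou\v{s}ek, Rold\'{a}n-Pensado, and Safernov\'{a}~\cite{emrs14}.
It simplifies a construction of Conlon, Fox, Pach, Sudakov, and Suk~\cite{cfpss14}, which in turn goes back to the stepping-up lemma of Erd\H{o}s and Hajnal.
For $d=2m$, our point set is the one from~\cite{emrs14}, and for $m=1$ it is close to the one of K\'{a}rolyi and Valtr~\cite{karVal03}.
The analysis in~\cite{emrs14} concerns subsequences that are order-type homogeneous together with all their projections to initial coordinates, and along these $\delta$ is automatically monotone.
Neighborly subsets need not have this property.
We instead give the first difference a sign and carry a bound on sign changes through the iteration, which resembles the approach of Balko~\cite{balko19}.
Lemma~\ref{lem-tame} plays the role that monotonicity plays in his work.

\section{Proof of Theorem~\ref{thm-upper}}
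\label{sec:upper}

Here we show that the patterns met in the proof of Lemma~\ref{lem-descent} occur in every large point set.
We use the argument of Erd\H{o}s and Rado~\cite{erdRad52}, in the geometric form employed in~\cite{cfpss14,suk14}.
Let $F(L)=(L^d+1)^{2dL}$.

\begin{lemma}
\label{lem-down}
Let $2 \leq D \leq d$ and $L \geq 2$.
Every sequence of $F(L)$ points in general position in $\RR^D$ has a subsequence $(y_1,\dots,y_L)$ for which there is a sequence $(p_1,\dots,p_L)$ in general position in $\RR^{D-1}$ with the following property.
If $i_1<\dots<i_{D+2}$ and $(p_{i_1},\dots,p_{i_{D+1}})$ has the pattern $(\sigma_1,\dots,\sigma_{D+1})$, then $(y_{i_1},\dots,y_{i_{D+2}})$ has the pattern $(\sigma_1,\dots,\sigma_{D+1},-\sigma_{D+1})$.
\end{lemma}
\begin{proof}
Put $K=(L^d+1)^d$, so that $F(L)=K^{2L}$.
Choose a linear function that is injective on the given points.
By the Erd\H{o}s--Szekeres lemma~\cite{erdSze35}, it is monotone on a subsequence $R_0$ of length $K^L$.
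Linear changes of coordinates preserve patterns, so we may assume that the first coordinate increases along $R_0$.

For $i=1,\dots,L$, let $y_i$ be the first term of $R_{i-1}$.
The points $y_1,\dots,y_i$ span at most $L^D$ hyperplanes, which divide $\RR^D$ into at most $K$ open cells.
By general position, no other term of $R_{i-1}$ lies on these hyperplanes.
Let $R_i$ consist of the remaining terms of $R_{i-1}$ in a cell that contains the most of them.
Then $|R_i|+1 \geq (|R_{i-1}|+1)/K$, so all the sequences $R_i$ are nonempty.
Choose $y \in R_L$ and write $y-y_i=t_i\hat p_i$ with $t_i>0$ and $p_i \in \RR^{D-1}$.
The points $p_i$ are in general position, since $y_1,\dots,y_L,y$ are.

Let $i_1<\dots<i_{D+2}$.
By construction, replacing $y_{i_{D+2}}$ with $y$ does not change the orientation of any $(D+1)$-term subsequence of $(y_{i_1},\dots,y_{i_{D+2}})$.
So it suffices to find the pattern of $(y_{i_1},\dots,y_{i_{D+1}},y)$.
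A relation $\sum_l \mu_l\hat p_{i_l}=0$ gives $\sum_l (\mu_l/t_{i_l})(y_{i_l}-y)=0$, and so the first $D+1$ entries are $\sigma_1,\dots,\sigma_{D+1}$.
The points $y_{i_{D+1}}$ and $y$ lie on the same side of the hyperplane spanned by $y_{i_1},\dots,y_{i_D}$.
Applying an affine function that defines this hyperplane to the dependence shows that the last two entries are opposite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
Let $d'=d-2m+2$ and $L=\ES_{d'}(n)$, and let $F^j$ denote the $j$th iterate of $F$.
Take $F^{2m-2}(L)$ points in general position in $\RR^d$, in any order.
We apply Lemma~\ref{lem-down} a total of $2m-2$ times, each time to the lower-dimensional sequence produced in the previous step.
This gives a subsequence $(y_1,\dots,y_L)$ of the original points and a sequence $(p_1,\dots,p_L)$ in general position in $\RR^{d'}$.
For $i_1<\dots<i_{d+2}$, the pattern of $(y_{i_1},\dots,y_{i_{d+2}})$ consists of the pattern of $(p_{i_1},\dots,p_{i_{d'+2}})$ followed by $2m-2$ alternating signs.

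By the choice of $L$, some $n$ of the points $p_i$ are in convex position.
Every pattern of the corresponding points $y_i$ has at least $2+(m-1)$ entries of each sign.
By Lemma~\ref{lem-radon}, these points form an $m$-neighborly set.
Hence $\ES_{d,m}(n) \leq F^{2m-2}(L)$.

Finally, fix $\eta>0$.
For large $x$, we have $F(x)^{1+\eta} \leq 2^{x^{1+\eta}}$.
By induction on $j$, it follows that $F^j(L)^{1+\eta} \leq \tow_{j+1}(L^{1+\eta})$ for large $L$.
Taking $j=2m-2$ gives the stated bound.
\end{proof}

\section{Proof of Theorem~\ref{thm-monotone}}
\label{sec:monotone}

Let $r=2m+1$.
A \emph{window} of a set of integers is a set of $r$ consecutive elements of it.
Every $r$-monotone coloring on $\tow_{r-1}(O(n))$ vertices has a monochromatic set of size~$n$; see~\cite{balko19,moshSha14}.
Such a set is neighborly, which gives the upper bound.

For the lower bound we use the following result.
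Its two parts are Lemma~8 and the case $s=r+1$ of Lemma~11 in the arXiv version of~\cite{balko19}.

\begin{theorem}[\cite{balko19}]
\label{thm-balko}
Let $k \geq 1$ and $r \geq 3$, and put $N_2=2k$ and $N_{i+1}=2^{N_i/2}$.
There is an $r$-monotone coloring $\chi$ on $[N_r]$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{item-path} No set of $2k+r-1$ vertices has all its $2k$ windows of the same color.
\item\label{item-odd} If a sequence~\eqref{eq-deletions} begins with $-$ and ends with $+$, then it contains an odd number of entries $-$.
\end{enumerate}
\end{theorem}

Let $Y$ be neighborly in this coloring.
Suppose that a window of $Y$ of color $-$ is immediately followed by a window of color $+$, and let $S$ be their union.
The sequence~\eqref{eq-deletions} has the even length $2m+2$.
By~\ref{item-odd}, it consists of a block of entries $-$ and a block of entries $+$, both of odd length.
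After we multiply the entries by alternating signs, each block alternates and has one sign in excess.
The two entries where the blocks meet become equal, so the sign in excess is the same for both blocks.
One sign thus occurs $m+2$ times, which contradicts the choice of $Y$.

Consequently, all windows of $Y$ of color $+$ precede all windows of color $-$.
By~\ref{item-path}, there are at most $2k-1$ windows of each color, and so
\[|Y| \leq 2(2k-1)+r-1=4k+2m-2.\]
Since $N_r \geq \tow_{r-1}(\Omega(k))$, this proves the lower bound $\tow_{2m}(\Omega(n))$.
For $k=3$, we get $|Y| \leq 2m+10$.
In this case $N_3=8$, and induction gives $N_i \geq 4\tow_{i-2}(2)$ for all $i \geq 3$.
This proves the second statement of Theorem~\ref{thm-monotone}. \qed

\end{document}
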